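\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}
\title{A short proof that shrinking K\"{a}hler Ricci solitons are connected at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang proved that shrinking gradient K\"{a}hler Ricci solitons
are connected at infinity. We derive their theorem from one Dirichlet problem
and one integral identity on a compact sublevel set of the potential. The
proof needs neither potential theory on the ends nor Morse--Bott theory. It
applies equally to expanding K\"{a}hler Ricci solitons with proper potential.
\end{abstract}

\maketitle

A gradient Ricci soliton is a complete connected Riemannian manifold $(M,g)$
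together with a smooth function $f$, its potential, such that
\begin{equation*}
\Ric+\Hess(f)=\lambda g
\end{equation*}
for a constant $\lambda$. After rescaling, $\lambda$ is $\frac12$, $0$ or
$-\frac12$, and the soliton is then called shrinking, steady or expanding.
Solitons generate self-similar Ricci flows, and the shrinking ones model
finite time singularities. When $(M,g,J)$ is K\"{a}hler, both $g$ and $\Ric$
are $J$-invariant. The soliton equation therefore gives
\begin{equation}
\Hess(f)(JV,JW)=\Hess(f)(V,W)\quad\text{for all tangent vectors }V,W.
\label{inv}
\end{equation}

This paper is about the number of ends of such a manifold. A noncompact
manifold has one end if the complement of each compact set has exactly one
component with noncompact closure. The round cylinder
$\mathbb{R}\times\mathbb{S}^{n-1}$, $n\geq3$, is a shrinking soliton with two
ends. Munteanu and Wang \cite{MW} suggested that every shrinking soliton with
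several ends splits off a line; see \cite{He} for recent work on this
question. In the K\"{a}hler case, following a partial result of Munteanu and
Sesum \cite{MS}, they gave a complete answer \cite[Theorem 0.1]{MW}. Our
purpose is to give a simpler proof of it.

\begin{theorem}[Munteanu--Wang]
\label{shrinker}
Every noncompact shrinking gradient K\"{a}hler Ricci soliton has exactly one
end.
\end{theorem}

We know of two earlier proofs. The one in \cite{MW} takes place on all of
$M$, with the measure $e^{af}dv$ for an arbitrary constant $a>0$. Nakai's
criterion, a local Sobolev inequality, a volume estimate and Moser iteration
show that each end is nonparabolic for this measure. If there are two ends,
the theory of Li and Tam \cite{LT} then produces a nonconstant weighted
harmonic function of finite energy. A weighted version of a theorem of P.~Li
\cite{L} rules this out.

The other proof is Morse theoretic. By the argument of Frankel \cite{F}, which
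rests on the structure of the zero set of a Killing field, (\ref{inv}) makes
$f$ a Morse--Bott function with even indices and coindices. One then follows
the topology of the level sets across the critical submanifolds and finds
that they stay connected. This step is Atiyah's connectedness lemma \cite{A},
extended to proper functions in \cite{PRV}. The conclusion for solitons is
recorded by Tran \cite[Corollary 3.2]{T}; see also \cite{CDS}. That proof is
brief once these results are quoted, but its work lies in them.

We instead give a direct proof of the following statement about compact
domains. Here and below, $\nu$ is the outward unit normal and
$f_\nu=\langle\nabla f,\nu\rangle$.

\begin{theorem}
\label{boundary}
Let $D$ be a compact connected domain with nonempty smooth boundary in a
K\"{a}hler manifold. Suppose that $f\in C^\infty(D)$ satisfies (\ref{inv}),
that $f$ is constant on $\partial D$, and that $f_\nu>0$ on $\partial D$. Then
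$\partial D$ is connected.
\end{theorem}

The proof consists of one formula. If
$\Delta u+a\langle\nabla f,\nabla u\rangle=0$ on $D$ and $u$ is locally
constant on $\partial D$, then
\begin{equation}
4\int_D|u_{\alpha\bar\beta}|^2e^{af}
+\int_{\partial D}\left(af_\nu+H_b\right)u_\nu^2\,e^{af}=0,
\label{identity}
\end{equation}
where $H_b$ is the trace of the Levi form of $\partial D$. We know nothing
about the sign of $H_b$, but it does not depend on $a$. So we fix the domain
first, and only then choose $a$ large enough that $af_\nu+H_b>0$. This forces
$u$ to be constant. No estimate on $u$ is needed, and the critical points of
$f$ inside $D$ play no role.

The calculation has clear predecessors. Integrating $|u_{\alpha\bar\beta}|^2$
by parts is the method of \cite{L}. The weight $e^{af}$, and the use of
(\ref{inv}) in that integration, come from \cite{MW}; see also \cite{MW1}.
Unweighted formulas of Reilly type with a Levi form boundary term appear in
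X.~Wang \cite{W} and Weber \cite{We2}. Connectedness of strictly pseudoconvex
boundaries goes back to Kohn and Rossi \cite{KR}, and Weber \cite{We1} treats
the K\"{a}hler case by harmonic functions. Large exponential weights are
familiar from Witten's work \cite{Wi}. The step that appears to be new is to
let a large weight take the place of pseudoconvexity on a fixed sublevel set
of $f$. None of the results mentioned so far is assumed in our proof.

To pass from Theorem \ref{boundary} to Theorem \ref{shrinker}, we only need to
know that $f\to\infty$ at infinity. This is a theorem of Cao and Zhou
\cite{CZ}, valid for all shrinking solitons and used in both earlier proofs.
The same reasoning recovers \cite[Theorem 0.3]{MW}.

\begin{theorem}[Munteanu--Wang]
\label{expander}
Every noncompact expanding gradient K\"{a}hler Ricci soliton with proper
potential has exactly one end.
\end{theorem}

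\section{A vanishing theorem on compact domains}

This section contains the proof of (\ref{identity}) and of Theorem
\ref{boundary}. We begin with notation. On a K\"{a}hler manifold of complex
dimension $m$, take an orthonormal frame $\{e_\alpha,Je_\alpha\}_{\alpha=1}^m$
and put
\begin{equation*}
v_\alpha=\tfrac{1}{\sqrt2}\left(e_\alpha-iJe_\alpha\right),\qquad
v_{\bar\alpha}=\tfrac{1}{\sqrt2}\left(e_\alpha+iJe_\alpha\right).
\end{equation*}
All tensors, including the metric, are extended complex multilinearly.
Subscripts on functions denote covariant derivatives in this frame, taken
from left to right, and repeated indices are summed. For real functions $u$
and $f$,
\begin{equation}
2u_{\alpha\bar\alpha}=\Delta u,\qquad
2u_\alpha f_{\bar\alpha}
=\langle\nabla f,\nabla u\rangle-i\langle J\nabla f,\nabla u\rangle,
\label{frame}
\end{equation}
and $|u_{\alpha\bar\beta}|^2:=u_{\alpha\bar\beta}u_{\beta\bar\alpha}\geq0$.
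A K\"{a}hler metric has $R(v_{\bar\alpha},v_{\bar\beta})=0$, so
\begin{equation}
u_{\alpha\bar\alpha\bar\beta}=u_{\alpha\bar\beta\bar\alpha}.
\label{commute}
\end{equation}

Condition (\ref{inv}) has two standard consequences. First,
$f_{\bar\alpha\bar\beta}=0$, because $Jv_{\bar\alpha}=-iv_{\bar\alpha}$.
Second, $X:=J\nabla f$ is a Killing field, because
$\langle\nabla_VX,V\rangle=-\Hess(f)(V,JV)=0$ for every $V$.

At a point of $\partial D$ we always take $e_1=\nu$, and we set
\begin{equation*}
H_b:=\sum_{\alpha=2}^m\left(\langle\nabla_{e_\alpha}\nu,e_\alpha\rangle
+\langle\nabla_{Je_\alpha}\nu,Je_\alpha\rangle\right).
\end{equation*}
This is the trace of the second fundamental form over $\{\nu,J\nu\}^\perp$.
It is a smooth function on $\partial D$, equal to zero if $m=1$.

\begin{theorem}
\label{vanishing}
Let $D$ and $f$ be as in Theorem \ref{boundary}, and let $a\in\mathbb{R}$.
Suppose that a real function $u\in C^\infty(D)$ is locally constant on
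$\partial D$ and solves
\begin{equation*}
Lu:=\Delta u+a\langle\nabla f,\nabla u\rangle=0.
\end{equation*}
Then (\ref{identity}) holds. If in addition $af_\nu+H_b>0$ on $\partial D$,
then $u$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{vanishing}]
The Killing field $X=J\nabla f$ satisfies $Xf=0$, so it commutes with $L$, and
$L(Xu)=0$. Since $\nabla f$ is normal to $\partial D$, the field $X$ is tangent
to $\partial D$, and $Xu=0$ there. By the maximum principle, $Xu=0$ on $D$. In
view of (\ref{frame}), the equation $Lu=0$ becomes
\begin{equation*}
u_{\alpha\bar\alpha}+a\,u_\alpha f_{\bar\alpha}=0.
\end{equation*}
Differentiate in the direction $v_{\bar\beta}$. By (\ref{commute}) and
$f_{\bar\alpha\bar\beta}=0$,
\begin{equation*}
u_{\alpha\bar\beta\bar\alpha}+a\,u_{\alpha\bar\beta}f_{\bar\alpha}=0,
\qquad\text{that is,}\qquad
\left(e^{af}u_{\alpha\bar\beta}\right)_{\bar\alpha}=0.
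\end{equation*}
Hence the complex vector field
$Z:=e^{af}u_{\alpha\bar\beta}\,u_\beta\,v_{\bar\alpha}$, which does not depend
on the frame, satisfies
\begin{equation}
\operatorname{div}Z=\left(e^{af}u_{\alpha\bar\beta}\,u_\beta\right)_{\bar\alpha}
=|u_{\alpha\bar\beta}|^2e^{af}.
\label{div}
\end{equation}

Along $\partial D$ we have $\nabla u=u_\nu\nu$, so
$\Hess(u)(V,V)=u_\nu\langle\nabla_V\nu,V\rangle$ for $V$ tangent to
$\partial D$. Summing over $V=e_\alpha,Je_\alpha$ with $\alpha\geq2$, and then
using $Lu=0$, we get
\begin{align*}
2u_{1\bar1}&=\Hess(u)(\nu,\nu)+\Hess(u)(J\nu,J\nu)\\
&=\Delta u-H_bu_\nu=-\left(af_\nu+H_b\right)u_\nu.
\end{align*}
Moreover, $u_\beta=\delta_{1\beta}u_\nu/\sqrt2$ and
$\langle v_{\bar\alpha},\nu\rangle=\delta_{1\alpha}/\sqrt2$. Thus
\begin{equation}
\langle Z,\nu\rangle=\tfrac12\,u_{1\bar1}\,u_\nu\,e^{af}
=-\tfrac14\left(af_\nu+H_b\right)u_\nu^2\,e^{af}.
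\label{flux}
\end{equation}
The divergence theorem, with (\ref{div}) and (\ref{flux}), gives
(\ref{identity}).

If $af_\nu+H_b>0$, both terms of (\ref{identity}) are nonnegative, so
$u_\nu=0$ on $\partial D$. Since
$\operatorname{div}(e^{af}\nabla u)=e^{af}Lu=0$, it follows that
\begin{equation*}
\int_D|\nabla u|^2e^{af}=\int_{\partial D}u\,u_\nu\,e^{af}=0.
\end{equation*}
As $D$ is connected, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Since $\partial D$ is compact and $f_\nu>0$, we can choose $a$ with
$af_\nu+H_b>0$ on $\partial D$. The operator $L$ is elliptic, with smooth
coefficients and no zeroth order term. By classical linear theory
\cite[Chapters 6 and 8]{GT}, the Dirichlet problem for $Lu=0$ with smooth
boundary values has a solution in $C^\infty(D)$. If $\partial D$ were
disconnected, we could prescribe $u=1$ on one component and $u=0$ on the
others. The solution would be nonconstant, against Theorem \ref{vanishing}.
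\end{proof}

Applying this to sublevel sets gives a criterion for having one end.

\begin{corollary}
\label{ends}
Let $M$ be a connected noncompact K\"{a}hler manifold. If some
$f\in C^\infty(M)$ satisfies (\ref{inv}) and all the sets $\{f\leq t\}$ are
compact, then $M$ has exactly one end.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{ends}]
Let $K\subset M$ be compact, and choose a nonempty compact connected set
$K'\supset K$. By Sard's theorem, $f$ has a regular value $t>\max_{K'}f$. Let
$D$ be the component of $\{f\leq t\}$ that contains $K'$. It is a compact
smooth domain with $K$ in its interior, and $\partial D\neq\emptyset$ because
$M$ is connected and noncompact. On $\partial D$ we have $f=t$ and
$f_\nu=|\nabla f|>0$. So $\partial D$ is connected by Theorem \ref{boundary}.

The closed noncompact set $N:=M\setminus\operatorname{int}D$ is a manifold
with boundary $\partial D$. Each component of $N$ meets $\partial D$, for
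otherwise it would be a proper open and closed subset of $M$. Hence $N$ is
connected. One component of $M\setminus K$ therefore contains $N$, and all the
others lie in the compact set $D$.
\end{proof}

\section{Ends of shrinkers}

We use one fact about shrinking solitons, due to Cao and Zhou
\cite[Theorem 1.1]{CZ}. Let $(M,g)$ be complete and noncompact, with
$\Ric+\Hess(f)=\frac12g$, and let $r$ be the distance from a fixed point.
After a constant is added to $f$, there is $c>0$ such that
\begin{equation}
\tfrac14\left(r(x)-c\right)^2\leq f(x)\leq\tfrac14\left(r(x)+c\right)^2
\label{growth}
\end{equation}
whenever $r(x)$ is large.

\begin{proof}[Proof of Theorem \ref{shrinker}]
By the lower bound in (\ref{growth}), the closed sets $\{f\leq t\}$ are
bounded. They are compact because $M$ is complete. Since $f$ satisfies
(\ref{inv}), Corollary \ref{ends} shows that $M$ has exactly one end.
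\end{proof}

\section{Ends of expanders}

Now let $(M,g)$ be complete, of real dimension $n$, with
$\Ric+\Hess(f)=-\frac12g$, and let $S$ be its scalar curvature. By Hamilton
\cite{H}, the function $S+|\nabla f|^2+f$ is equal to a constant $C$. By
Pigola, Rimoldi and Setti \cite{PRS}, $S\geq-\frac n2$.

\begin{proof}[Proof of Theorem \ref{expander}]
These two facts give $f\leq C+\frac n2$. Since $f$ is proper, each set
$\{-f\leq t\}=\{-t\leq f\leq C+\frac n2\}$ is compact. The function $-f$
satisfies (\ref{inv}), so Corollary \ref{ends} applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. F. Atiyah, Convexity and commuting Hamiltonians, Bull. London
Math. Soc. 14 (1982), 1--15.

\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci
solitons, J. Differential Geom. 85 (2010), 175--185.

\bibitem{CDS} R. J. Conlon, A. Deruelle and S. Sun, Classification results for
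expanding and shrinking gradient K\"{a}hler--Ricci solitons, Geom. Topol. 28
(2024), 267--351.

\bibitem{F} T. Frankel, Fixed points and torsion on K\"{a}hler manifolds, Ann.
of Math. 70 (1959), 1--8.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic partial differential
equations of second order, 2nd ed., Springer, 1983.

\bibitem{H} R. S. Hamilton, The formation of singularities in the Ricci flow,
Surveys in Differential Geometry 2 (1995), 7--136.

\bibitem{He} F. He, Topology of gradient Ricci shrinkers via weighted $L^2$
cohomology, arXiv:2605.04476.

\bibitem{KR} J. J. Kohn and H. Rossi, On the extension of holomorphic
functions from the boundary of a complex manifold, Ann. of Math. 81 (1965),
451--472.

\bibitem{L} P. Li, On the structure of complete K\"{a}hler manifolds with
nonnegative curvature near infinity, Invent. Math. 99 (1990), 579--600.

\bibitem{LT} P. Li and L.-F. Tam, Harmonic functions and the structure of
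complete manifolds, J. Differential Geom. 35 (1992), 359--383.

\bibitem{MS} O. Munteanu and N. Sesum, On gradient Ricci solitons, J. Geom.
Anal. 23 (2013), 539--561.

\bibitem{MW} O. Munteanu and J. Wang, Topology of K\"{a}hler Ricci solitons,
J. Differential Geom. 100 (2015), 109--128; arXiv:1312.1318.

\bibitem{MW1} O. Munteanu and J. Wang, K\"{a}hler manifolds with real
holomorphic vector fields, Math. Ann. 363 (2015), 893--911.

\bibitem{PRV} \'{A}. Pelayo, T. S. Ratiu and S. V\~{u} Ng\d{o}c, Fiber
connectivity and bifurcation diagrams of almost toric integrable systems,
J. Symplectic Geom. 13 (2015), 343--386.

\bibitem{PRS} S. Pigola, M. Rimoldi and A. G. Setti, Remarks on non-compact
gradient Ricci solitons, Math. Z. 268 (2011), 777--790.

\bibitem{T} H. Tran, K\"{a}hler soliton surfaces are generically toric,
arXiv:2404.18866.

\bibitem{W} X. Wang, An integral formula in K\"{a}hler geometry with
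applications, arXiv:1408.2624.

\bibitem{We1} B. Weber, Topology of K\"{a}hler manifolds with weakly
pseudoconvex boundary, arXiv:1110.4571.

\bibitem{We2} B. Weber, Pseudoconvex submanifolds in K\"{a}hler 4-manifolds,
arXiv:2208.00975.

\bibitem{Wi} E. Witten, Supersymmetry and Morse theory, J. Differential Geom.
17 (1982), 661--692.

\end{thebibliography}

\end{document}
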